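\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dl}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\kp}{\kappa}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}

\begin{document}

\title{Linear chains and braids in the hyperbolic $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the figure eight, the super-eight and all the other linear chains of Sim\'o exist in the gravitational $N$-body problem on the hyperbolic plane, for every period and every negative curvature. This gives at least $2^{N-3}+2^{[(N-3)/2]}$ distinct simple choreographies. On the sphere they exist when the curvature is small.

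The proof rests on a rearrangement due to G. Yu, which keeps the speeds of the bodies and increases their mutual distances. We show that its infinitesimal form excludes collisions, without Marchal's theorem and without the asymptotic theory of collisions.

For long periods we go beyond chains. For arbitrary masses, every braid that does not split is realized by a collision-free periodic solution in the hyperbolic plane. In particular, every pure braid is realized up to full twists.
\end{abstract}

\maketitle

\section{Introduction}

Newton's law of gravity has a classical analogue on the sphere and on the hyperbolic plane, in which the potential $1/r$ becomes $\cot r$ and $\coth r$ respectively (see \cite{Di12,DPS12} for its history). As in the flat case, a periodic solution is a \emph{simple choreography} if $N$ equal masses run through one closed curve at equal time intervals. The best known non-circular examples in the Euclidean plane are the figure eight \cite{CM00} and the super-eight \cite{Sh14}. Both are \emph{linear chains}: curves made of loops strung along an axis of symmetry. Sim\'o found this family numerically \cite{Si00,CGMS02}, and Yu proved that it exists for every $N$ \cite{Y17a}.

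Choreographies have been computed on the sphere by Montanelli and Gushterov \cite{MG16}, and on the hyperbolic plane by Montanelli \cite{Mt16}. The rigorous results known to us concern relative equilibria, such as rotating polygons \cite{Di12,DPS12}, or nearly flat situations \cite{BGPR22}. Persistence arguments, for which see \cite{LXZ26} in the Euclidean setting, can reach only the nearly flat case. The curved problem has a length scale, and orbits of long period are not perturbations of Euclidean ones. To our knowledge, even the three-body eight has not been proved to exist in the hyperbolic plane at an arbitrary period.

A related question is which braids are traced out by periodic solutions. Following Poincar\'e \cite{Po96}, Montgomery \cite{Mo98} showed that for strong forces one can minimize the action in any braid class that keeps the bodies tied together. For Newton's potential such minimizers often have collisions \cite{Go77,Mo02}, and the realization of braids is one of the four problems of \cite{Mo24}. Moeckel and Montgomery \cite{MM15} solved it, up to full twists, for three nearly equal masses in the Euclidean plane.

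In this paper we settle the existence of linear chains in the hyperbolic plane, with no restriction on $N$, the type of the chain, the period or the curvature. We also realize there every non-split braid, for all masses and all sufficiently long periods.

The result on chains meets two difficulties. The first is to control the shape of a minimizer. Here we use the key idea of Yu's paper \cite[Lemma 4.1]{Y17b}: replace one coordinate of the curve by its total variation. The kinetic energy does not change and no mutual distance decreases, so a minimizer is monotone in that coordinate. This needs only a group of translations along the axis, and it therefore survives in curved space. We call the operation \emph{unfolding}.

The second difficulty is to exclude collisions. The Euclidean proofs \cite{Y17a,Y17b} use Marchal's theorem \cite{C02}, blow-up \cite{FT04}, and sharp asymptotics at a binary collision. These were developed for a homogeneous potential with a center of mass, and we use none of them. Yu already deduces strict monotonicity from a local stretching \cite[Lemma 6.2]{Y17b}. We turn that stretching into a pointwise lower bound for the velocity along the axis. The bound leaves only collisions between mirror images. It also forces such a pair to separate along the axis at least like $s^{1-\beta}$, for some $\beta>0$. An explicit Kepler arc then saves more action than the curvature and the other bodies can cost.

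The result on braids does not use unfolding. It is a level estimate, as in \cite{CM00}, and it works because the hyperbolic plane resembles a tree at large scales.

Section \ref{sec:main} states the results, and Section \ref{sec:lemmas} contains three elementary lemmas. The chains are constructed in Section \ref{sec:chains}. Section \ref{sec:coercive} treats coercivity in a braid class, and Section \ref{sec:braids} completes the proof for braids.

\section{The main results}\label{sec:main}

Let $M_\kp$ be the complete simply connected surface of curvature $\kp$, and let $d$ be its distance. Let $\sn$ be the solution of $f''+\kp f=0$ with $f(0)=0$, $f'(0)=1$, and let $\cs=\sn'$. Put
\[
\phi(r)=\frac{\cs r}{\sn r}-\sqrt{\max\{-\kp,0\}},\qquad
D_\kp=\begin{cases}\pi/(2\sqrt\kp),&\kp>0,\\ \infty,&\kp\le0.\end{cases}
\]
Then $\phi'=-1/\sn^2$, $\phi>0$ on $(0,D_\kp)$, and $\phi(r)=1/r+O(1)$ as $r\to0$. For $\kp=-1$ we have $\phi(r)=\coth r-1$. The $N$-body problem on $M_\kp$ is the Euler--Lagrange equation of
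\begin{equation}\label{eq:L}
L=\frac12\sum_i m_i|\dot q_i|^2+\sum_{i<j}m_im_j\,\phi\big(d(q_i,q_j)\big).
\end{equation}
The constant subtracted in $\phi$ does not affect the equation.

Fix a geodesic, the \emph{axis}, and use Fermi coordinates $(x,y)$ along it. Thus $y$ is the signed distance to the axis and $x$ is the position of the foot point. The metric is $\cs^2(y)\,dx^2+dy^2$, and the distance between $(x,y)$ and $(x',y')$ is given by
\begin{equation}\label{eq:hav}
\sn^2\frac d2=\sn^2\frac{y-y'}2+\cs y\,\cs y'\,\sn^2\frac{x-x'}2 .
\end{equation}
Translations in $x$ and the reflections $x\mapsto-x$, $y\mapsto-y$ are isometries. We write $\bar q=(x,-y)$ for $q=(x,y)$.

First let $N\ge3$ and let all masses be $1$. Fix $T>0$ and put $\tau=T/(2N)$. We look for a $T$-periodic curve $q$ with $q(-t)=\bar q(t)$, the bodies being at $q(t+2k\tau)$, $k=0,\dots,N-1$. Such a curve is determined by its restriction to $[0,N\tau]$. We use the sign constraints of \cite{Y17a}. For $\xi\in\{\pm1\}^{N-1}$, let $\Lambda_\xi$ be the set of $q=(x,y)\in H^1([0,N\tau],\rr^2)$ with
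\[
y(0)=y(N\tau)=0,\qquad \xi_k\,y(k\tau)\ge0\quad(1\le k\le N-1).
\]
When $\kp>0$ we also require that the length $\ell(q)$ of $q|_{[0,N\tau]}$ be at most $D_\kp$.

At a time $s\in[0,\tau]$, the bodies occupy the points
\[
P_j(s)=\big(x(t_j),(-1)^jy(t_j)\big),\qquad
t_j=t_j(s)=\begin{cases}j\tau+s,&j\text{ even},\\ (j+1)\tau-s,&j\text{ odd},\end{cases}
\]
for $0\le j\le N-1$. With $d_{ij}=d(P_i,P_j)$, the action over one period is $2N\A(q)$, where
\begin{equation}\label{eq:A}
\A(q)=\frac12\int_0^{N\tau}\big(\cs^2(y)\,\dot x^2+\dot y^2\big)\,dt+\int_0^\tau\sum_{i<j}\phi\big(d_{ij}(s)\big)\,ds .
\end{equation}

\begin{thm}\label{thm:chain}
There is a $\kp_0=\kp_0(N,T)>0$ such that the following holds for every $\kp<\kp_0$, and in particular for every negative $\kp$. For each $\xi$, the functional $\A$ has a minimizer in $\Lambda_\xi$, and every minimizer $q=(x,y)$ has these properties.
\begin{enumerate}
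\item[(a).] It is a collision-free simple choreography of \eqref{eq:L} with minimal period $T$.
\item[(b).] $\dot x$ has no zero in $(0,T/2)$, and $\xi_k\,y(k\tau)>0$ for all $k$.
\item[(c).] Its self-intersections are the points $q(t)=q(-t)$ with $0<t<T/2$ and $y(t)=0$. Their number is finite, and is at least the number of sign changes in $\xi$.
\end{enumerate}
\end{thm}

So the curve is a string of loops along the axis, that is, a linear chain.

\begin{cor}\label{cor:count}
For every $\kp<\kp_0$ there are at least $2^{N-3}+2^{[(N-3)/2]}$ simple choreographies of minimal period $T$ which are distinct modulo isometries, time shifts and time reversal.
\end{cor}

Suppose next that $\xi_{N-k}=\ep\xi_k$ for all $k$, where $\ep\in\{\pm1\}$. Let $\Lambda^\ep_\xi$ consist of those $q\in\Lambda_\xi$ for which
\begin{equation}\label{eq:sym}
x(N\tau-t)=-x(t),\qquad y(N\tau-t)=\ep\,y(t).
\end{equation}

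\begin{thm}\label{thm:sym}
Theorem \ref{thm:chain} remains true with $\Lambda^\ep_\xi$ in place of $\Lambda_\xi$.
\end{thm}

\begin{rem}
For $N=3$ and $\xi=(1,-1)$ this is a hyperbolic eight with all twelve symmetries of the orbit in \cite{CM00}. For $N=4$ and $\xi=(1,-1,1)$ it is a hyperbolic super-eight. As in \cite{Y17a}, the exact number of self-intersections is not determined.
\end{rem}

In hyperbolic space of dimension $n\ge3$, replace the axis by a totally geodesic hypersurface $\Pi$, and replace $x$ by the foot point $p\in\Pi$. The class $\Lambda_\xi$ and the action are then defined as before.

\begin{thm}\label{thm:space}
For $\kp<0$ and $n\ge3$ the action has a minimizer in this larger class. Every minimizer lies in a totally geodesic plane orthogonal to $\Pi$, and is one of the minimizers of Theorem \ref{thm:chain}.
\end{thm}

Now let $\kp<0$ and $N\ge2$, and let the masses be arbitrary positive numbers. Fix a permutation $\sigma$ with $m_{\sigma(i)}=m_i$ for all $i$. Consider the collision-free, locally $H^1$ motions with
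\[
q_i(t+T)=q_{\sigma(i)}(t).
\]
A connected component of this space is a \emph{braid class}. Classes for different $T$ are identified by rescaling time. A class \emph{splits} if it contains a motion for which some fixed geodesic is never met and has bodies on both sides.

\begin{thm}\label{thm:braid}
Let $\kp<0$, and fix a braid class that does not split. For all sufficiently large $T$, the action over $[0,T]$ has a minimizer in this class, and it is a collision-free solution of \eqref{eq:L}. The least distance between the bodies along the minimizers tends to infinity with $T$.
\end{thm}

\begin{cor}\label{cor:braid}
Let $\kp<0$ and $N\ge2$.
\begin{enumerate}
\item[(a).] For any masses, any pure braid, and all but finitely many integers $k$, the product of that braid with $k$ full twists is realized by a periodic solution.
\item[(b).] For equal masses, every connected component of the space of collision-free choreographic loops contains a solution, for all sufficiently long periods.
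\end{enumerate}
\end{cor}

\begin{rem}
We say nothing about split braids or about spheres of large curvature. Theorem \ref{thm:braid} has no consequence for the Euclidean problem, because the flat limit corresponds to short periods.
\end{rem}

\section{Technical lemmas}\label{sec:lemmas}

Below, $c$ and $C$ denote positive constants that may change from line to line. They never depend on the small parameters $\dl$ and $\eta$. The first lemma is the standard dyadic argument of Campanato \cite{Ca63}.

\begin{lm}\label{lm:decay}
Let $f\in H^1([0,\dl_1],\rr^2)$ with $f(0)=0$, and let $0<\gamma<1$. Suppose that
\[
\int_0^\dl\Big|\dot f-\frac{f(\dl)}\dl\Big|^2ds\le C\dl^\gamma\qquad(0<\dl\le\dl_1).
\]
Then $|f(\dl)|\le C\dl^{(1+\gamma)/2}$ and $\int_0^\dl|\dot f|^2ds\le C\dl^\gamma$.
\end{lm}

\begin{proof}
Put $a(\dl)=f(\dl)/\dl$. By the Cauchy--Schwarz inequality,
\[
|a(\dl/2)-a(\dl)|\le\frac2\dl\int_0^{\dl/2}|\dot f-a(\dl)|\,ds\le C\dl^{(\gamma-1)/2}.
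\]
Sum this along $\dl,2\dl,4\dl,\dots$ until reaching $[\dl_1/2,\dl_1]$, where $a$ is bounded. Since $\gamma<1$, we get $|a(\dl)|\le C\dl^{(\gamma-1)/2}$. Finally,
$\int_0^\dl|\dot f|^2=\int_0^\dl|\dot f-a(\dl)|^2+\dl|a(\dl)|^2$.
\end{proof}

\begin{lm}\label{lm:growth}
Let $u\ge0$ be absolutely continuous on $[0,\dl_1]$ with $u(0)=0$. Suppose that for some $\beta>0$ and almost every $s$,
\[
\dot u(s)\ge\beta+\beta\int_s^{\dl_1}\frac{u(r)}{r^2}\,dr .
\]
Then $u(s)\ge\beta\dl_1^\beta s^{1-\beta}$.
\end{lm}

\begin{proof}
Call the right side $g(s)$. It is nonincreasing, so $u(s)\ge sg(s)$. Hence $(s^\beta g)'=\beta s^{\beta-1}(g-u/s)\le0$, and $s^\beta g(s)\ge\dl_1^\beta g(\dl_1)=\beta\dl_1^\beta$.
\end{proof}

For a path $z$ in $\cc$, write $K(z)=|\dot z|^2+1/(2|z|)$. It is well known that a Kepler collision arc can be improved unless it would have to turn all the way around the center \cite{Go77,Y17a}. We need a quantitative form of this fact, which comes from Levi-Civita's substitution $z=\omega^2$.

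\begin{lm}\label{lm:kepler}
Let $\zeta\in\cc$ with $\operatorname{Im}\zeta>0$.
\begin{enumerate}
\item[(a).] Every $H^1$ path from $0$ to $\zeta$ has $\int K\ge\sqrt{8|\zeta|}$.
\item[(b).] There is a path $\tilde z:[0,\dl']\to\cc$ from the positive real axis to $\zeta$ such that $|\tilde z|\le|\zeta|$, $\ \frac16|\zeta|^{3/2}\le\dl'\le3|\zeta|^{3/2}$, and
\[
\int_0^{\dl'}K(\tilde z)\,ds\le\sqrt{8|\zeta|}-\frac{(\operatorname{Im}\zeta)^2}{4|\zeta|^{3/2}} .
\]
\end{enumerate}
\end{lm}

\begin{proof}
(a). Where $z\ne0$ we have $K(z)\ge\sqrt2\,|\dot z|\,|z|^{-1/2}\ge\sqrt8\,\frac d{ds}|z|^{1/2}$. Integrate from the last zero of $z$.

(b). Write $\zeta=w^2$ with $w=a+ib$ and $a,b>0$. Let $\omega$ run along the segment from $a/2$ to $w$, with time given by $ds=\sqrt8\,|\omega|^2|d\omega|$, and put $\tilde z=\omega^2$. Then $|\dot{\tilde z}|^2=1/(2|\tilde z|)$, so $\int K(\tilde z)=\sqrt8\,|w-a/2|$.

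The length of the segment lies between $|w|/2$ and $|w|$. On the segment $|\omega|\le|w|$, and on its second half $|\omega|\ge|w|/2$. This gives the bounds on $|\tilde z|$ and $\dl'$. Since $\operatorname{Im}\zeta=2ab\le2a|w|$,
\[
|w|-|w-a/2|=\frac{3a^2/4}{|w|+|w-a/2|}\ge\frac{3a^2}{8|w|}\ge\frac{3(\operatorname{Im}\zeta)^2}{32|w|^3}.
\]
It remains to note that $3\sqrt8/32>1/4$.
\end{proof}

\section{Linear chains on surfaces of constant curvature}\label{sec:chains}

In this section $\Lambda$ stands for $\Lambda_\xi$ or $\Lambda^\ep_\xi$, and we call the latter the \emph{symmetric case}. We use two features of the parameters $t_j(s)$.

First, $t_0\le t_1\le\dots\le t_{N-1}$. The only equalities are $t_{k-1}=t_k=k\tau$, which occurs at $s=0$ if $k$ is even and at $s=\tau$ if $k$ is odd.

Second, the intervals $J(s)=[t_0(s),t_{N-1}(s)]$ cover $[0,N\tau]$. Each of them contains $I=[\tau,(N-1)\tau]$, which has positive length because $N\ge3$.

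If $\kp>0$, all mutual distances are at most $\ell(q)\le D_\kp$, and $|y|\le\ell(q)/2$. Hence $\cs y\ge1/\sqrt2$ and $\int|\dot x|\le\pi/\sqrt{2\kp}$. So for every $\kp$ we have $\phi(d_{ij})\ge0$. Moreover, by \eqref{eq:hav}, $d$ is strictly increasing in $|x-x'|$ on the range that occurs below.

\begin{lm}\label{lm:exist}
There is a $\kp_0>0$ such that for $\kp<\kp_0$ the functional $\A$ attains its minimum on $\Lambda$, and every minimizer has $\ell(q)<D_\kp$.
\end{lm}

\begin{proof}
Take $x=t-N\tau/2$, and let $y$ be piecewise linear with $y(k\tau)=\xi_k$ and $y(0)=y(N\tau)=0$. This path is collision-free. It belongs to $\Lambda$ for $\kp\le0$ and for small $\kp>0$, and its action stays bounded as $\kp\to0$. Every path in $\Lambda$ has $\A\ge\ell^2/(2N\tau)$. So for small $\kp>0$ a path with $\ell=D_\kp$ is not a minimizer.

In the non-symmetric case we may translate so that $x(0)=0$. A minimizing sequence is then bounded in $H^1$, and a subsequence converges weakly and uniformly. The length and the kinetic term are lower semicontinuous, and so is the potential term by Fatou's lemma. The limit is therefore a minimizer.
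\end{proof}

From now on $\kp<\kp_0$. Since $\ell(q)<D_\kp$, the constraint on the length does not restrict the small deformations used below.

\begin{lm}\label{lm:nonconst}
If $q=(x,y)$ is a minimizer, then $x$ is not constant.
\end{lm}

\begin{proof}
Suppose $x\equiv0$, so that all bodies move on one geodesic. We claim that $P_i(s_0)=P_j(s_0)$ for some $s_0$ and some $i<j$ with $t_i(s_0)<t_j(s_0)$.

If $N$ is even, take $s_0=0$, $i=0$, $j=N-1$. Let $N$ be odd and suppose the claim fails. At $s=0$ the body $P_0$ lies on the axis, and the others form mirror pairs, none of which can be on the axis. So there is no collision, and $P_0$ is the middle body. In the same way there is no collision at $s=\tau$, and $P_{N-1}$ is the middle body. There is no collision in between, so the order of the bodies is constant. This is a contradiction.

Now replace $x$ by $\eta(t-N\tau/2)$ with $\eta>0$ small. The kinetic term grows by $O(\eta^2)$, and no distance decreases. For $s$ near $s_0$, the new value of $d_{ij}$ is at least $c_1\eta$. The old value is at most $C|s-s_0|^{1/2}$, hence at most $c_1\eta/2$ on an interval of length $c\eta^2$. There $\phi(d_{ij})$ drops by at least $c/\eta$. The action therefore changes by at most $C\eta^2-c\eta<0$, which is impossible.
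\end{proof}

When $x$ is nondecreasing, define for almost every $s$
\[
F_{ij}(s)=\frac{\cs y(t_i)\,\cs y(t_j)\,\sn\big(x(t_j)-x(t_i)\big)}{\sn^3 d_{ij}(s)}\ \ge0\qquad(i<j).
\]
By \eqref{eq:hav}, this is minus the derivative of $\phi(d_{ij})$ with respect to the difference $x(t_j)-x(t_i)$. Put
\[
G_{ij}(t)=\int_{\{s\in[0,\tau]\,:\ t_i(s)<t<t_j(s)\}}F_{ij}(s)\,ds .
\]

\begin{lm}\label{lm:mono}
Let $q$ be a minimizer. After replacing $x$ by $-x$ if necessary, $x$ is strictly increasing, and for almost every $t\in(0,N\tau)$,
\begin{equation}\label{eq:stretch}
\cs^2(y(t))\,\dot x(t)\ge\sum_{i<j}G_{ij}(t),\qquad G_{0,N-1}(t)\ge c\min\{t,\tau,N\tau-t\}.
\end{equation}
\end{lm}

\begin{proof}
Assume first that $x$ is nondecreasing. Let $\psi\ge0$ be bounded and measurable, and replace $x$ by $x+\eta\int_{N\tau/2}^t\psi$ with $\eta>0$. No distance decreases, so the difference quotients of the potential term have a sign and Fatou's lemma applies. Letting $\eta\to0$, minimality gives
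\[
\int_0^{N\tau}\cs^2(y)\,\dot x\,\psi\,dt\ \ge\ \int_0^\tau\sum_{i<j}F_{ij}(s)\int_{t_i(s)}^{t_j(s)}\psi\,dt\,ds=\int_0^{N\tau}\psi\sum_{i<j}G_{ij}\,dt .
\]
This proves the first inequality in \eqref{eq:stretch}.

In the symmetric case only functions with $\psi(N\tau-t)=\psi(t)$ are allowed. These suffice, because both sides of the inequality have the same symmetry. Indeed $N\tau-t_j(s)=t_{N-1-j}(s')$, where $s'=s$ for even $N$ and $s'=\tau-s$ for odd $N$. By \eqref{eq:sym}, the configurations at $s$ and $s'$ are congruent.

By Lemma \ref{lm:nonconst}, $x$ is not constant. So it is not constant on $J(s)$ for a nonempty open set of $s$, and $F_{0,N-1}>0$ on that set. Thus $G_{0,N-1}>0$ in the interior of $I$, and $x$ is strictly increasing on $I$. As $I\subset J(s)$ for every $s$, it follows that $F_{0,N-1}\ge c$ on all of $[0,\tau]$. This gives the second inequality, and hence strict monotonicity on $[0,N\tau]$.

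Now let $q$ be any minimizer. Its unfolding is $\tilde q=(\tilde x,y)$, where
\[
\tilde x(t)=\int_{N\tau/2}^t|\dot x|\,dt' .
\]
It lies in $\Lambda$ and has the same speed as $q$. Since $|x(t_j)-x(t_i)|\le\tilde x(t_j)-\tilde x(t_i)$, no distance decreases. So $\tilde q$ is also a minimizer, and the first part of the proof applies to it. Moreover all distances are unchanged, for almost every $s$ and hence for every $s$. Taking $(i,j)=(0,N-1)$, we see that $x$ is monotone on each $J(s)$. The direction is the same for all $s$, because $|\dot x|=\dot{\tilde x}>0$ almost everywhere on $I$. Therefore $x=\pm\tilde x+\text{const}$.
\end{proof}

By Lemma \ref{lm:mono}, a collision $P_i=P_j$ requires $t_i=t_j$. It is therefore a collision of $P_{k-1}$ with $P_k$, and it means that $y(k\tau)=0$. The next lemma excludes this.

\begin{lm}\label{lm:nocoll}
If $q$ is a minimizer, then $y(k\tau)\ne0$ for $1\le k\le N-1$.
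\end{lm}

\begin{proof}
Suppose $y(k\tau)=0$. After reflections we may assume that $x$ is increasing and $\xi_k=1$. We measure $x$ from $x(k\tau)$. For $0\le s\le\dl_1$, with $\dl_1<\tau/2$ small and fixed, put
\[
P^+(s)=q(k\tau+s),\qquad P^-(s)=\bar q(k\tau-s).
\]
If $k$ is even, these are $P_k(s)$ and $P_{k-1}(s)$. If $k$ is odd, they are the mirror images of $P_k(\tau-s)$ and $P_{k-1}(\tau-s)$. Identify $(x,y)$ with $y+ix\in\cc$, and write $P^\pm=m\pm z$. Then $m(0)=z(0)=0$, and
\[
u(s):=\operatorname{Im}z(s)=\tfrac12\big(x(k\tau+s)-x(k\tau-s)\big)>0\qquad(s>0).
\]

\emph{Step 1: the pair is almost minimizing.} Let $\B(m,z)$ be the action over $[0,\dl_1]$ of the two bodies $P^\pm$ alone. Let $(\tilde m,\tilde z)$ be an $H^1$ path, uniformly close to $(m,z)$, with the same value at $\dl_1$, and with
\[
\tilde m(0)=0,\qquad\tilde z(0)\in[0,\infty).
\]
It defines a modification of $q$ on $[k\tau-\dl_1,k\tau+\dl_1]$ which respects the sign constraint. Since $x$ is strictly increasing and $\dl_1$ is small, the other bodies stay a fixed distance away from the pair. Their interaction with the pair is therefore Lipschitz in its position, and minimality gives
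\begin{equation}\label{eq:almost}
\B(m,z)\le\B(\tilde m,\tilde z)+C\int_0^{\dl_1}\big(|\tilde m-m|+|\tilde z-z|\big)\,ds .
\end{equation}

In the symmetric case with $k\ne N/2$, we also make the mirror modification near $(N-k)\tau$. This doubles the change in $\B$ and yields \eqref{eq:almost} again. In the symmetric case with $k=N/2$, we have $\ep=1$ and $m\equiv0$, and we must take $\tilde m\equiv0$. All competitors below have $\tilde m\equiv0$ when $m\equiv0$. They also increase the length by at most $O(\dl^{1/2})$.

Suppose both bodies lie within $C\dl^{1/2}$ of the origin. Then $\cs y=1+O(\dl)$, and \eqref{eq:hav} gives $d(P^+,P^-)=2|z|(1+O(\dl))$. So the Lagrangian of the pair equals
\begin{equation}\label{eq:flat}
(1+O(\dl))\big(|\dot m|^2+K(z)\big)+O(1).
\end{equation}
On a time interval of length $O(\dl)$, for such paths of bounded action, we may thus replace the Lagrangian by $|\dot m|^2+K(z)$ at a cost $O(\dl)$. This applies to $(m,z)$ on $[0,\dl]$, since $H^1$ paths are H\"older continuous with exponent $1/2$. It applies also to the competitors below.

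\emph{Step 2: the size of the pair.} Keep $z$, and replace $m$ on $[0,\dl]$ by $s\,m(\dl)/\dl$. By \eqref{eq:almost} and \eqref{eq:flat},
\[
\int_0^\dl\Big|\dot m-\frac{m(\dl)}\dl\Big|^2ds\le C\dl .
\]
Lemma \ref{lm:decay} shows that, for every $\gamma\in(0,1)$,
\begin{equation}\label{eq:m}
\int_0^\dl|\dot m|^2ds\le C_\gamma\,\dl^\gamma .
\end{equation}

Next keep $m$, and replace $z$ on $[0,\dl]$ by $s\,z(\dl)/\dl+h(s)e$. Here $e$ is a unit vector orthogonal to $z(\dl)$, and $h(s)=\min\{s,\dl-s\}^{2/3}$. Both $\int\dot h^2$ and $\int1/h$ are $O(\dl^{1/3})$, so
\[
\int_0^\dl\Big(\Big|\dot z-\frac{z(\dl)}\dl\Big|^2+\frac1{2|z|}\Big)ds\le C\dl^{1/3}.
\]
By Lemma \ref{lm:decay}, $|z(s)|\le Cs^{2/3}$ for small $s$. The bound on $\int1/|z|$ rules out $|z(s)|=o(s^{2/3})$. Hence there is a sequence $\dl\to0$ along which
\begin{equation}\label{eq:size}
c\,\dl^{2/3}\le|z(\dl)|\le C\dl^{2/3}.
\end{equation}

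\emph{Step 3: separation along the axis.} Apply \eqref{eq:stretch} at $t=k\tau\pm s$, and keep only the two distinct terms $(0,N-1)$ and $(k-1,k)$. The first is at least a positive constant. In the second, each $r\in(s,\dl_1)$ contributes a value of $F_{k-1,k}$ which is at least $c\,u(r)/|z(r)|^3\ge c\,u(r)/r^2$. So the hypothesis of Lemma \ref{lm:growth} holds for some $\beta\in(0,1)$, and
\begin{equation}\label{eq:u}
u(s)\ge c\,s^{1-\beta}.
\end{equation}

\emph{Step 4: a better path.} Take $\dl$ as in \eqref{eq:size}, and apply Lemma \ref{lm:kepler} to $\zeta=z(\dl)$. It gives a path $\tilde z$ on $[0,\dl']$ with $c\dl\le\dl'\le C\dl$. By \eqref{eq:size} and \eqref{eq:u},
\[
\int_0^{\dl'}K(\tilde z)\,ds\le\int_0^\dl K(z)\,ds-c\,\dl^{1-2\beta}.
\]
On $[0,\dl']$ put $\tilde m(s)=m(s\dl/\dl')$. By \eqref{eq:m}, $\int_0^{\dl'}|\dot{\tilde m}|^2\le C\dl^{1-\beta}$.

On $[\dl',\dl_1]$ put $(\tilde m,\tilde z)=(m,z)\circ\lambda$, where $\lambda$ is the increasing affine map onto $[\dl,\dl_1]$. Since $\lambda'=1+O(\dl)$, the action of this part changes by $O(\dl)$. Since $|\lambda(s)-s|\le C\dl$ and $(\dot m,\dot z)$ is integrable, the last term in \eqref{eq:almost} is $O(\dl)$ as well. Now \eqref{eq:almost} and \eqref{eq:flat} give
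\[
c\,\dl^{1-2\beta}\le C\dl^{1-\beta}+C\dl ,
\]
which is false for small $\dl$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:chain} and \ref{thm:sym}]
A minimizer exists by Lemma \ref{lm:exist}. By Lemmas \ref{lm:mono} and \ref{lm:nocoll}, every minimizer $q$ is collision-free and satisfies all the inequality constraints strictly. It is therefore a critical point of the $N$-body action among the loops with the prescribed symmetries. These symmetries form a finite group, which preserves the action and acts linearly in Fermi coordinates. By symmetric criticality \cite{Pa79}, $q$ gives a solution of \eqref{eq:L}. In particular $q$ is real analytic.

Property (b) follows from \eqref{eq:stretch} and Lemma \ref{lm:nocoll}. The function $x$ is even and strictly monotone on $[0,T/2]$. So the minimal period is $T$, and $q(t)=q(t')$ forces $t'\equiv\pm t\pmod T$. This proves (a) and identifies the self-intersections. The rest of (c) holds because $y$ is analytic and has the sign $\xi_k$ at $k\tau$.
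\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Call two sign sequences equivalent if they differ by a global change of sign, a reversal of order, or both. Burnside's formula gives $2^{N-3}+2^{[(N-3)/2]}$ classes. We show that congruent minimizers $q\in\Lambda_\xi$ and $q'\in\Lambda_{\xi'}$ have equivalent types.

Since $q(-t)=\bar q(t)$, we may write $q'(t)=g\,q(t+t_0)$ with $g$ an isometry. The two constant sequences are equivalent, so we may assume that $\xi$ is not constant. Then $q(t_1)=q(-t_1)$ for some $t_1\in(0,T/2)$. Hence $q'(t_1-t_0)=q'(-t_1-t_0)$, and property (c) gives $2t_0\equiv0\pmod T$. A shift by $T/2$ changes the type to $(-\xi_{N-k})_k$, so we may take $t_0=0$. Then $g$ maps the two points $q(0)$, $q(T/2)$ of the axis into the axis. So $g$ preserves the axis, and $\xi'=\pm\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
The metric is $\cs^2(y)\,g_\Pi+dy^2$, and \eqref{eq:hav} holds with $d_\Pi(p,p')$ in place of $x-x'$. The unfolding $(\int_0^t|\dot p|,\,y)$ of a path $(p,y)$ is planar. It has the same speed, and its mutual distances are no smaller. So the spatial and planar infima agree, and every planar minimizer is a spatial one.

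Let $(p,y)$ be any spatial minimizer. Its unfolding is a planar minimizer with the same mutual distances. Hence on each $J(s)$ the curve $p$ runs monotonically along a geodesic segment. All these segments contain $p(I)$, which is not a point by Lemma \ref{lm:mono}. So $p$ stays on one geodesic of $\Pi$. The normals to $\Pi$ along that geodesic form the required plane.
\end{proof}

\begin{rem}
These orbits do leave the nearly flat regime. Let $\kp=-1$, let $D$ be the diameter of a minimizer, and put $\Delta=x((N-1)\tau)-x(\tau)>0$. Then $F_{0,N-1}\ge\Delta/\sinh^3D$. Integrating \eqref{eq:stretch} over $I$ gives
\[
(N-2)\,\tau^2\le\cosh^2D\,\sinh^3D .
\]
So $D$ grows at least like a multiple of $\log T$.
\end{rem}

\section{Coercivity in a braid class}\label{sec:coercive}

From now on the masses are arbitrary. After rescaling length and time we may take $\kp=-1$. Write $\A_T$ for the action of a motion with $q_i(t+T)=q_{\sigma(i)}(t)$ over $[0,T]$. It takes the same value over every interval of length $T$. Since $\phi=\coth-1>0$, each term of the action is nonnegative.

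\begin{lm}\label{lm:far}
For every $D>0$ there is an $\eta(D)>0$, depending only on $D$ and the masses, with the following property. If $T\ge1$ and $\A_T(q)<\eta(D)$, then all mutual distances exceed $D$ at all times.
\end{lm}

\begin{proof}
Suppose $d(q_i(t_0),q_j(t_0))\le D$. If $\A_T(q)$ is below a constant depending only on the masses, then each body moves by at most $1/2$ during $[t_0,t_0+1]$. In that case $\A_T(q)\ge m_im_j\phi(D+1)$.
\end{proof}

The next lemma is the hyperbolic form of the coercivity of tied classes in \cite{Mo98}.

\begin{lm}\label{lm:tied}
Let $q$ belong to a class that does not split. Let $\ell$ be the total distance travelled by the bodies during $[0,T]$. Then $d(q_i(0),q_j(0))\le\ell$ for all $i,j$.
\end{lm}

\begin{proof}
Take as axis the geodesic through $q_i(0)$ and $q_j(0)$. The coordinate $x$ is $1$-Lipschitz. So the values it takes on the bodies during $[0,T]$ form a set of measure at most $\ell$. If $d(q_i(0),q_j(0))>\ell$, some value $x_0$ between $x(q_i(0))$ and $x(q_j(0))$ is omitted. By periodicity the geodesic $\{x=x_0\}$ is never met, and the class splits.
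\end{proof}

\section{Realizing braids in the hyperbolic plane}\label{sec:braids}

To circle another body at distance $R$, a body must travel about $e^R$. Two bodies can nevertheless be exchanged at distance about $R$ along paths of length $O(R)$, by using a junction of three rays. This manoeuvre is familiar from configuration spaces of graphs \cite{AG02}.

\begin{lm}\label{lm:test}
In every braid class, $\inf\A_T\le C(\log T)^2/T$ for large $T$.
\end{lm}

\begin{proof}
Take $N+1$ rays from a point $O$, at equal angles. Let $p_0,p_1,\dots,p_N$ be the points at distance $R$ from $O$ on these rays, in cyclic order. Start with the bodies at $p_1,\dots,p_N$. A \emph{move} takes one body along its ray to $O$ and then out to the unoccupied point, while the other bodies rest. It has length $2R$.

Put $\theta=\min\{2\pi/(N+1),\pi/2\}$. The distance $\rho$ from any $p_j$ to a different ray satisfies $\sinh\rho\ge\sin\theta\,\sinh R$. So during a move all mutual distances are at least $R-C$.

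For $1\le i<N$ consider the three moves
\[
p_i\to p_0,\qquad p_{i+1}\to p_i,\qquad p_0\to p_{i+1}.
\]
We claim that together they make a half twist along the chord $p_ip_{i+1}$. Work in the Klein model centered at $O$. A move $p_a\to p_b$ can be deformed to the chord $p_ap_b$, because the triangle $p_aOp_b$ contains no resting body. The three moves then take place in the triangle $p_0p_ip_{i+1}$, which contains no third body. The line through the two moving bodies turns through the three angles of this triangle, always in the same sense. The total turning is $\pi$, which proves the claim.

These half twists and their inverses generate the braid group. So the given class contains a motion made of finitely many moves, and their number does not depend on $R$. Perform them at constant speed in total time $T$. Since $\phi(r)=2/(e^{2r}-1)$, the action is at most $CR^2/T+CTe^{-2R}$ for large $R$. Now take $R=\log T$.
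\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:braid}]
By Lemma \ref{lm:test}, for large $T$ the infimum of $\A_T$ in the class is less than $\eta(1)$. By Lemma \ref{lm:far}, we may then choose a minimizing sequence along which all mutual distances exceed $1$.

The group of orientation-preserving isometries is connected, so it preserves the class. We use it to put $q_1(0)$ at a fixed point. The bound on the action bounds the distances travelled. By Lemma \ref{lm:tied}, the sequence therefore stays in a compact set and is bounded in $H^1$.

A subsequence converges weakly and uniformly to a motion $q$ whose mutual distances are at least $1$. For late terms of the subsequence, moving each body along a geodesic to its limit creates no collision. So $q$ lies in the same class. By lower semicontinuity it is a minimizer, and since the class is open it solves \eqref{eq:L}. The last assertion follows from Lemmas \ref{lm:far} and \ref{lm:test}.
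\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:braid}]
(a). Let $\sigma$ be the identity. In the Klein model, let $w_{ij}$ be the winding number of $q_i-q_j$ over one period. Geodesics are straight lines in this model, so a split class has $w_{ij}=0$ for some $i\ne j$. Composing with $k$ full twists adds $k$ to every $w_{ij}$. For all but finitely many $k$ the resulting class does not split, and Theorem \ref{thm:braid} applies.

(b). Choreographic loops of period $NT$ are the motions for which $\sigma$ is the cyclic shift. All bodies then trace the same curve. So a geodesic that is never met has all of them on one side, and no such class splits.
\end{proof}

\end{document}
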